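\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\G{\Gamma}
\def\eps{\varepsilon}
\def\n{\mathfrak n}
\def\a{\mathfrak a}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\type}{type}

\subjclass[2020]{Primary 13D02; Secondary 20M14, 13F65}

\begin{document}

\title[Few relations and large type]{Numerical semigroups with few
relations and large type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct numerical semigroups with $8$ generators and exactly $24$
minimal relations whose type and higher Betti numbers are all arbitrarily
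large. This gives a negative answer to the uniform boundedness problem of
Moscariello and Sammartano. We also show that the type can be nearly linear
in the multiplicity while the number of relations stays fixed, and that no
fixed initial segment of the Betti sequence of a toric ideal bounds the next
Betti number.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G\subseteq\N$ be a numerical semigroup with minimal generators
$g_1<\dots<g_e$. The numbers $e$ and $g_1$ are called the {\it embedding
dimension} and the {\it multiplicity} of $\G$. Let $K$ be a field and let us
write the semigroup ring $K[\G]\subseteq K[\tau]$ as $P/I_\G$, where
$P=K[X_1,\dots,X_e]$ and $X_i$ is mapped to $\tau^{g_i}$. The {\it Betti
numbers} of $\G$ are
$$
b_i(\G)=\dim_K\Tor_i^P(K[\G],K),\qquad i=0,\dots,e-1.
$$
Two of them have an elementary meaning. The number $\rho(\G)=b_1(\G)$ is the
cardinality of a minimal presentation of $\G$, and is called the {\it number
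of relations}. The number $\type(\G)=b_{e-1}(\G)$, called the {\it type},
counts the {\it pseudo-Frobenius numbers} of $\G$. These are the integers
$f\notin\G$ such that $f+g\in\G$ for every non-zero $g\in\G$. We refer to
\cite{Stamate} for a survey.

If $e=3$, then $\rho(\G)=\type(\G)+1\leq 3$, by a theorem of Herzog
\cite{Herzog}. If $e=4$, then neither invariant is bounded, as shown by
Bresinsky \cite{Bresinsky75} and by Backelin (see \cite[p.~75]{FGH}).
Nevertheless, Bresinsky \cite{Bresinsky88} proved that
$\rho(\G)\leq 4+9\type(\G)$ in this case, and the relation between the two
invariants for $e=4$ is studied further in the recent preprint of Chomicz
\cite{Chomicz}. Moscariello and Sammartano observed that, in all the families
whose Betti numbers had been computed, these numbers are bounded or unbounded
simultaneously. They posed the following {\it uniform boundedness problem}
\cite[\S 6]{MS}: given a family $\mathcal F$ of numerical semigroups of a fixed
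embedding dimension $e$, is it true that the numbers
$$
\sup\{b_i(\G):\G\in\mathcal F\},\qquad i=1,\dots,e-1,
$$
are either all finite or all infinite?

In particular, the problem asks whether the number of relations controls the
size of the whole resolution. Nothing of this kind holds for arbitrary ideals,
by the theorem of Bruns on ideals with three generators \cite{Bruns}. For
ideals of a combinatorial nature there are several positive results. The
Taylor resolution shows that $b_i\leq\binom{b_1}{i}$ for monomial ideals. Peeva
and Sturmfels \cite{PS} proved that the Betti numbers of a lattice ideal of
codimension two are determined by $b_1$. They also proved that the quotient by
a lattice ideal of codimension $c$ has projective dimension less than $2^c$,
so that the length of the resolution is always bounded in terms of $b_1$.

In this paper we show that the number of relations of a numerical semigroup
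bounds none of its higher Betti numbers. Let $N\geq 2$, let $M=2N+1$ and let
$m=(M^3-1)/2$. We prove that the semigroup generated by the eight numbers
\begin{equation}\label{eight}
m+\eps_0+\eps_1M+\eps_2M^2,\qquad \eps_0,\eps_1,\eps_2\in\{0,1\},
\end{equation}
has exactly $24$ relations and type at least $4N$, and that each of
$b_2,\dots,b_7$ tends to infinity with $N$. As a consequence, the uniform
boundedness problem has a negative answer for every $e\geq 8$ (Corollary
\ref{alle}).

The semigroups (\ref{eight}) are the case $n=3$ of a construction with $2^n$
generators (see Theorem \ref{main}). By taking $n$ large we obtain families
with a fixed number of relations in which the type exceeds $m^{1-\delta}$,
where $m$ is the multiplicity and $\delta>0$ is arbitrary (Corollary
\ref{growth}). This is close to the largest possible growth, since the type is
always less than the multiplicity when $\G\neq\N$. In the last section we show
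that, for toric ideals of higher dimension, the first unbounded Betti number
can occur in any prescribed homological degree $p\geq2$ (Theorem \ref{toric}).

\section{The Betti numbers of a numerical semigroup}

We grade $P$ by $\deg X_i=g_i$ and we denote its homogeneous maximal ideal by
$\n$. Given $s\in\G$, let us consider the simplicial complex
$$
\Delta_s=\Big\{F\subseteq\{1,\dots,e\}: s-\sum_{j\in F}g_j\in\G\Big\}.
$$

\begin{prop}[\cite{BH,CM}]\label{homology}
For all $s\in\G$ and all $i\geq0$, the component of degree $s$ of
$\Tor_i^P(K[\G],K)$ is isomorphic to $\widetilde H_{i-1}(\Delta_s;K)$.
\end{prop}

We will use this result in the following form. Let $\Lambda$ be the exterior
algebra over $K$ on $\xi_1,\dots,\xi_e$, with its usual basis $\{\xi_F\}$
indexed by the subsets of $\{1,\dots,e\}$, and let $\omega=\xi_1+\dots+\xi_e$.

\begin{lem}\label{cocycle}
Let $s\in\G$ and $i\geq1$. Let us suppose that every set of cardinality $i$
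belongs to $\Delta_s$, and that there is a non-zero element
$\theta\in\Lambda^{i+1}$ such that $\omega\wedge\theta=0$ and $\theta$ is a
linear combination of elements $\xi_F$ with $F\notin\Delta_s$. Then
$\Tor_i^P(K[\G],K)_s\neq0$.
\end{lem}

\begin{proof}
Multiplication by $\omega$ makes $\Lambda$ an exact complex. The span $D$ of
the elements $\xi_F$ with $F\notin\Delta_s$ is a subcomplex, and $\Lambda/D$ is
the augmented cochain complex of $\Delta_s$, shifted by one. Hence
$$
\widetilde H^{i-1}(\Delta_s;K)\cong H^i(\Lambda/D)\cong H^{i+1}(D).
$$
Since $D^i=0$, the cocycle $\theta$ has a non-zero class in $H^{i+1}(D)$. We
conclude by Proposition \ref{homology}.
\end{proof}

The next lemma is a well-known case of gluing, which goes back to Watanabe
\cite{Watanabe}.

\begin{lem}\label{glue}
Let $\G$ be a numerical semigroup of embedding dimension $e$. Then there is a
numerical semigroup $\G'$ of embedding dimension $e+1$ such that
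$b_i(\G')=b_i(\G)+b_{i-1}(\G)$ for all $i\geq1$.
\end{lem}

\begin{proof}
Let $q\in\G$ be an odd number greater than $g_e$. Then $2g_1,\dots,2g_e,q$
minimally generate a numerical semigroup $\G'$, and
$K[\G']\cong K[\G][Y]/(Y^2-\tau^q)$. Let $h\in P$ be a monomial of degree $q$
and let $\mathbb F$ be the minimal free resolution of $K[\G][Y]$ over $P[Y]$.
The mapping cone of multiplication by $Y^2-h$ on $\mathbb F$ is a minimal free
resolution of $K[\G']$.
\end{proof}

\section{A family of semigroups and its relations}

Let us fix integers $n\geq3$ and $N\geq2$, and let us set
$$
M=2N+1,\qquad r=1+M+\dots+M^{n-1},\qquad m=Nr=\frac{M^n-1}{2}.
$$
The coordinates of $\Z^n$ are numbered from $0$ to $n-1$. If $x\in\Z^n$, we
write $v(x)=\sum_i x_iM^i$. Let $E=\{0,1\}^n$.

\begin{defn}
We denote by $\G(n,N)$ the semigroup generated by the numbers
$g_\eps=m+v(\eps)$, $\eps\in E$.
\end{defn}

In this section and the next one we write $\G=\G(n,N)$. Since $m,m+1\in\G$,
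this is a numerical semigroup. The numbers $g_\eps$ are distinct and lie in the
interval $[m,2m)$. Therefore $\G$ has embedding dimension $2^n$ and
multiplicity $m$.

Let us consider the semigroup
$$
C=\{(t,x)\in\N\times\Z^n: 0\leq x_i\leq t\text{ for all }i\},
$$
which is generated by the points $(1,\eps)$, $\eps\in E$. We call $t$ the
{\it level} of $(t,x)$. The homomorphism $\varphi:\Z\times\Z^n\to\Z$ given by
$\varphi(t,x)=tm+v(x)$ maps $C$ onto $\G$. By a {\it fibre} we mean a set of
the form $C\cap\varphi^{-1}(s)$, with $s\in\G$.

\begin{lem}\label{digits}
\begin{enumerate}
\item[(a)] If $t\leq 2N$, then a fibre has at most one point of level $t$.
\item[(b)] If $t\geq2N$, then every integer in $[0,tr]$ is equal to $v(x)$ for
some $x\in\{0,\dots,t\}^n$.
\item[(c)] If a fibre has points of levels $t<t'$, then $(t'-t)N\leq t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the uniqueness of the expansion in base $M$. Part (b) follows by
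induction on the number of digits, because $t(1+M+\dots+M^{k-1})\geq M^k-1$ for
all $k$. If $\varphi(t,x)=\varphi(t',x')$, then $(t'-t)Nr\leq v(x)\leq tr$,
which gives (c).
\end{proof}

Let $\sigma\in\{1,-1\}^n$, with indices read modulo $n$, so that
$\sigma_{-1}=\sigma_{n-1}$. We define
\begin{equation}\label{lambda}
\lambda_\sigma=(\sigma_{n-1},y)\in\Z\times\Z^n,\qquad\text{where }\
y_i=\frac{\sigma_{i-1}-M\sigma_i}{2}.
\end{equation}
We have $\lambda_{-\sigma}=-\lambda_\sigma$. The sum defining $v(y)$
telescopes and gives $2v(y)=\sigma_{n-1}(1-M^n)$. Hence
$\varphi(\lambda_\sigma)=0$. We say that two points of $C$ are {\it adjacent}
when their difference is one of the vectors $\lambda_\sigma$.

\begin{prop}\label{connected}
Every fibre is connected with respect to adjacency.
\end{prop}

\begin{proof}
For $j=0,\dots,n-2$, let $\mu_j\in\ker\varphi$ be the vector $(0,y)$ such that
$y_j=-M$, $y_{j+1}=1$ and the other coordinates of $y$ vanish. Adding $\mu_j$
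amounts to carrying a unit from the digit $j$ to the digit $j+1$.

\smallskip
{\it Step 1. Two points of the same level $t$ in a fibre are joined, inside the
fibre, by steps $\pm\mu_j$.}

By Lemma \ref{digits}(a) we can assume that $t\geq M$. Let us call a point $p$
of the fibre {\it reduced} if $p+\mu_j\notin C$ for all $j$. Adding $\mu_j$
lowers $x_0+\dots+x_{n-1}$, so every point is joined to a reduced point of the
same level. Suppose that $(t,x)$ and $(t,x')$ are different reduced points of
the fibre, and let $j$ be the least index such that $x_j\neq x'_j$. Then
$x_j\equiv x_j'$ modulo $M$, and we can assume that $x_j\geq x'_j+M\geq M$.
Since $(t,x)$ is reduced and $t\geq M$, we obtain successively that $x_i=t$ for
all $i>j$. Thus $v(x)>v(x')$, which is a contradiction.

\smallskip
{\it Step 2. If $p=(t,x)$ and $p+\mu_j$ belong to $C$, then some point of $C$
is adjacent to both.}

We have $t\geq x_j\geq M$. Let us put $\sigma_j=1$ and define successively, for
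$i=j+1,\dots,j+n-1$ modulo $n$,
$$
\sigma_i=\begin{cases}
\phantom{-}1&\text{if }x_i+\frac12(\sigma_{i-1}-M)\geq0,\\
-1&\text{otherwise.}
\end{cases}
$$
Let us write $p+\lambda_\sigma=(t',x')$. We claim that $0\leq x'_i\leq t-1$ for
all $i$. If $\sigma_i=1$, then $x'_i\leq x_i-N\leq t-1$. Moreover $x_i'\geq0$,
by the choice of $\sigma_i$ when $i\neq j$, and because $x_j\geq M$ when $i=j$.
If $\sigma_i=-1$, then
$$
0\leq x'_i=x_i+\tfrac12(\sigma_{i-1}-M)+M\leq M-1\leq t-1.
$$
This proves the claim. Since $t'\geq t-1$, it follows that
$p+\lambda_\sigma\in C$. Finally, let $\sigma'_j=1$ and $\sigma'_i=-\sigma_i$
for $i\neq j$. By (\ref{lambda}) we have
$\lambda_\sigma+\lambda_{\sigma'}=\mu_j$, so $p+\lambda_\sigma$ is also
adjacent to $p+\mu_j$.

\smallskip
{\it Step 3. If a fibre contains a point $(t,x)$ and a point of level $t'>t$,
then it contains two adjacent points of levels $t$ and $t+1$.}

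We have $0\leq v(x)-m\leq(t-N)r$. Suppose first that $t\geq3N$. By Lemma
\ref{digits}(b) there is $x'\in\{0,\dots,t-N\}^n$ with $v(x')=v(x)-m$. The
points $(t,x'+(N,\dots,N))$ and $(t+1,x')$ lie in the fibre, and they differ by
$\lambda_{(1,\dots,1)}$.

Suppose now that $t\leq 3N-1$. The fibre contains a point $(t+1,x')$. This is
clear if $t'=t+1$. Otherwise $t\geq2N$ by Lemma \ref{digits}(c), and we apply
Lemma \ref{digits}(b). We have $1-2v(x'-x)=1+2m=M^n$. Therefore the numbers
$$
\sigma_i=\frac{1}{M^{i+1}}\Big(1-2\sum_{l=0}^{i}(x'_l-x_l)M^l\Big),
\qquad i=-1,0,\dots,n-1,
$$
are odd integers, with $\sigma_{-1}=\sigma_{n-1}=1$. They satisfy
\begin{equation}\label{recursion}
M\sigma_i=\sigma_{i-1}-2(x'_i-x_i),\qquad i=0,\dots,n-1.
\end{equation}
If $|\sigma_{i-1}|=1$, then $M|\sigma_i|\leq1+2(t+1)\leq 6N+1<3M$, and so
$|\sigma_i|=1$. Hence $\sigma\in\{1,-1\}^n$, and (\ref{recursion}) says that
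$(t+1,x')-(t,x)=\lambda_\sigma$.

\smallskip
Steps 1 and 2 connect the points of each level of a fibre, and Step 3 connects
the different levels.
\end{proof}

\begin{prop}\label{relations}
The number of relations of $\G(n,N)$ does not depend on $N$, and it is equal to
$$
\rho_n=\frac{5\cdot4^n+10}{6}-3^n-2^{n-1}.
$$
\end{prop}

\begin{proof}
Let $P=K[X_\eps:\eps\in E]$, and let $\chi^p$ denote the monomial of $K[C]$
that corresponds to $p\in C$. The map $P\to K[\G]$ factors as
$P\to K[C]\to K[\G]$, where $X_\eps\mapsto\chi^{(1,\eps)}$. The ring $K[C]$ is
the Hibi ring of the Boolean lattice $E$. By \cite{Hibi}, the kernel $H$ of
$P\to K[C]$ is generated by the quadrics
$$
X_\eps X_\eta-X_{\min(\eps,\eta)}X_{\max(\eps,\eta)},
$$
one for each pair of incomparable elements $\eps,\eta\in E$, where the minimum
and the maximum are taken coordinatewise. These quadrics are linearly
independent, and their number is
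\begin{equation}\label{quadrics}
\binom{2^n+1}{2}-3^n.
\end{equation}

By Proposition \ref{connected}, the kernel of $K[C]\to K[\G]$ is spanned by the
binomials $\chi^p-\chi^{p+\lambda_\sigma}$, where $\sigma_{n-1}=1$ and $p$
belongs to $C_\sigma=C\cap(C-\lambda_\sigma)$. Let us fix such a $\sigma$, and
let us define $d_0,\dots,d_{n-1}$ by the table
$$
\begin{array}{c|cccc}
(\sigma_{i-1},\sigma_i)&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\ \hline
d_i&N&N&N+1&N-1
\end{array}
$$
By (\ref{lambda}), a point $(t,x)\in C$ belongs to $C_\sigma$ if and only if
$x_i\geq d_i$ whenever $\sigma_i=1$, and $t-x_i\geq d_i$ whenever
$\sigma_i=-1$. Replacing $x_i$ by $t-x_i$ for the indices with $\sigma_i=-1$ is
an automorphism of $C$. In the new coordinates we have
$$
C_\sigma=\{(t,x): d_i\leq x_i\leq t\text{ for all }i\}.
$$
Let $d=\max_id_i$, which is the least level of a point of $C_\sigma$. If
$(t,x)\in C_\sigma$ and $t>d$, then $(t,x)-(1,\eps)\in C_\sigma$, where
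$\eps_i=1$ exactly when $x_i=t$. Therefore $C_\sigma=B_\sigma+C$, where
$B_\sigma$ is the set of points of level $d$ of $C_\sigma$, and
$$
|B_\sigma|=\prod_{i=0}^{n-1}(d-d_i+1).
$$
For each $p\in B_\sigma$, let $f_{\sigma,p}\in P$ be a binomial that lifts
$\chi^p-\chi^{p+\lambda_\sigma}$. We have shown that $I_\G$ is generated by the
quadrics above and the binomials $f_{\sigma,p}$.

Let us count these binomials. If $\sigma=(1,\dots,1)$, then $|B_\sigma|=1$. For
any other $\sigma$ with $\sigma_{n-1}=1$, the pair $(-1,1)$ occurs among the
pairs $(\sigma_{i-1},\sigma_i)$. Then $d=N+1$, and the four columns of the table
contribute the factors $2,2,1,3$, respectively. The upper left entry of the
$n$-th power of $\left(\begin{smallmatrix}2&2\\1&3\end{smallmatrix}\right)$ is
$(4^n+2)/3$. After correcting the term of $\sigma=(1,\dots,1)$, we obtain
\begin{equation}\label{long}
\sum_{\sigma_{n-1}=1}|B_\sigma|=\frac{4^n+2}{3}-2^n+1.
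\end{equation}
The sum of (\ref{quadrics}) and (\ref{long}) is $\rho_n$.

It remains to see that our generators are linearly independent modulo
$\n I_\G$. Let $p\in B_\sigma$ and $s=\varphi(p)$. Since $d\leq N+1<2N$, parts
(a) and (c) of Lemma \ref{digits} show that the fibre over $s$ is
$\{p,p+\lambda_\sigma\}$. In particular, different binomials $f_{\sigma,p}$
have different degrees. Let $\ell:P_s\to K$ be the linear form that adds the
coefficients of the monomials that are mapped to $\chi^p$. Then $\ell$ vanishes
on $H_s$ and $\ell(f_{\sigma,p})=1$.

The space $(\n I_\G)_s$ is spanned by differences of two monomials of degree
$s$ that are divisible by a common variable $X_\eps$. If these monomials were
mapped to $\chi^p$ and $\chi^{p+\lambda_\sigma}$, then $p-(1,\eps)$ would be a
point of $C_\sigma$ of level $d-1$, which is impossible. Hence $\ell$ also
vanishes on $(\n I_\G)_s$. It follows that no $f_{\sigma,p}$ occurs in a linear
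relation modulo $\n I_\G$ among our generators. The quadrics are independent
modulo $\n I_\G$ because $\n I_\G\subseteq\n^3$.
\end{proof}

\section{The type and the higher Betti numbers}

We now describe the largest gaps of $\G=\G(n,N)$.

\begin{lem}\label{gaps}
\begin{enumerate}
\item[(a)] Every integer $s\geq2Nm$ belongs to $\G$.
\item[(b)] Let $x\in\{0,\dots,2N\}^n$ be such that $x_{n-1}\leq N-1$ and
$(x_0,x_1)$ is one of the pairs
$$
(N-1,2N),\quad(N,2N),\quad(2N,N-2),\quad(2N,N-1).
$$
Then $(2N-1)m+v(x)\notin\G$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{digits}(b), the points of level $2N$ give all the integers in
$[2Nm,2Nm+2m]$. Since $m\in\G$, this proves (a).

Let $x$ be as in (b), and suppose that $(2N-1)m+v(x)=\varphi(t,x')$ with
$(t,x')\in C$. We have $v(x)<NM^{n-1}\leq m$, and so $t\leq2N-1$. If
$t\leq2N-3$, then $v(x')\geq2m=2Nr>tr$, which is impossible. If $t=2N-1$, then
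$x'=x$ by the uniqueness of the expansion in base $M$. This is also impossible,
since $x$ has a digit equal to $2N$.

Thus $t=2N-2$, and $x'$ is the expansion in base $M$ of
$v(x)+v(N,\dots,N)$. For the first two pairs we get $x'_0=x_0+N$. For the last
two there is a carry from the digit $0$, and we get $x'_1=x_1+N+1$. In all
cases $x'$ has a digit equal to $2N-1$ or $2N$, which contradicts
$(t,x')\in C$.
\end{proof}

\begin{thm}\label{main}
Let $n\geq3$, $N\geq2$, $M=2N+1$ and $e=2^n$. The numerical semigroup
$\G=\G(n,N)$ has embedding dimension $e$ and multiplicity $(M^n-1)/2$, and it
satisfies
\begin{equation}\label{first}
\rho(\G)=\rho_n,\qquad\type(\G)\geq4NM^{n-3}.
\end{equation}
If $N>e$, then over any field we have
\begin{equation}\label{second}
b_i(\G)\geq(N-e)(M-e)^{n-3},\qquad\text{for all }i=2,\dots,e-1.
\end{equation}
\end{thm}

\begin{proof}
The value of $\rho(\G)$ is given by Proposition \ref{relations}. Lemma
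\ref{gaps}(b) provides $4NM^{n-3}$ different gaps that are not less than
$(2N-1)m$. By Lemma \ref{gaps}(a), each of them is a pseudo-Frobenius number.
This proves (\ref{first}).

Let us assume that $N>e$ and fix $i\in\{2,\dots,e-1\}$. We apply Lemma
\ref{cocycle}, with the generators of $\Lambda$ indexed by $E$. We split $E$
into the three sets
\begin{gather*}
E_1=\{\eps:\eps_1=0\},\qquad E_2=\{\eps:(\eps_0,\eps_1)=(0,1)\},\\
E_3=\{\eps:(\eps_0,\eps_1)=(1,1)\},
\end{gather*}
and we put $\omega_k=\sum_{\eps\in E_k}\xi_\eps$, for $k=1,2,3$. Since
$i-2\leq e-3$, there is a set $G\subseteq E$ of cardinality $i-2$ that contains
none of the sets $E_1,E_2,E_3$. Then
$$
\theta=\omega_1\wedge\omega_2\wedge\omega_3\wedge\xi_G
$$
is a non-zero element of $\Lambda^{i+1}$. Moreover $\omega\wedge\theta=0$,
because $\omega=\omega_1+\omega_2+\omega_3$.

Let $\gamma=\sum_{\eps\in G}\eps$. We consider the vectors $w\in\Z^n$ such that
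\begin{gather*}
w_0=N+1+\gamma_0,\qquad w_1=2N+2+\gamma_1,\\
e\leq w_l\leq2N\quad\text{for }2\leq l\leq n-2,\qquad e\leq w_{n-1}\leq N-1.
\end{gather*}
There are $(N-e)(M-e)^{n-3}$ such vectors, and they give different elements
$s=(2N+i)m+v(w)$ of $\G$. Hence it is enough to check the hypotheses of Lemma
\ref{cocycle} for each of these elements. Given $F\subseteq E$, we have
$$
s-\sum_{\eps\in F}g_\eps=(2N+i-|F|)m+v(x),\qquad\text{where }
x=w-\sum_{\eps\in F}\eps.
$$
All the coordinates of $w$ are at least $e$, so those of $x$ are non-negative.

If $|F|=i$, then $F\in\Delta_s$ by Lemma \ref{gaps}(a). If $\xi_F$ occurs in
$\theta$, then $F$ is obtained by adding to $G$ one element of each of the sets
$E_1,E_2,E_3$. In this case $|F|=i+1$, $x_0\in\{N-1,N\}$ and $x_1=2N$. We also
have $x_l\leq2N$ for $2\leq l\leq n-2$, and $x_{n-1}\leq N-1$. Thus
$F\notin\Delta_s$ by Lemma \ref{gaps}(b), and (\ref{second}) follows.
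\end{proof}

\begin{ex}
We have $\rho_3=24$. For $N=50$ we get $M=101$ and $m=515150$, so $\G(3,50)$ is
generated by
\begin{gather*}
515150,\quad515151,\quad515251,\quad515252,\\
525351,\quad525352,\quad525452,\quad525453.
\end{gather*}
This semigroup has $24$ relations, nine of which are quadrics, and its type is
at least $200$.
\end{ex}

\begin{cor}\label{alle}
For every $e\geq8$ there is a sequence $\{\G_N\}_{N\geq9}$ of numerical
semigroups of embedding dimension $e$ such that
$$
\rho(\G_N)=e+16,\qquad\type(\G_N)\geq4N,\qquad b_i(\G_N)\geq N-8
$$
for all $i=2,\dots,e-1$. In particular, the uniform boundedness problem has a
negative answer in every embedding dimension $e\geq8$.
\end{cor}

\begin{proof}
Let $\G_N$ be obtained from $\G=\G(3,N)$ by $e-8$ applications of Lemma
\ref{glue}. Then
$$
b_i(\G_N)=\sum_{j=0}^{e-8}\binom{e-8}{j}b_{i-j}(\G),
$$
where $b_l(\G)=0$ for $l<0$. Hence $b_1(\G_N)=24+(e-8)$, and
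$b_i(\G_N)\geq b_{\min\{i,7\}}(\G)$ for $2\leq i\leq e-1$. We conclude by
Theorem \ref{main}.
\end{proof}

\begin{cor}\label{growth}
For every $\delta>0$ there are infinitely many numerical semigroups, all with
the same embedding dimension and the same number of relations, whose type is
greater than $m^{1-\delta}$, where $m$ denotes the multiplicity.
\end{cor}

\begin{proof}
Let us fix $n\geq\max\{3,2/\delta\}$. For every $N\geq2$, the type of $\G(n,N)$
is at least $4NM^{n-3}\geq M^{n-2}>m^{1-2/n}$.
\end{proof}

Theorem \ref{main} also shows that a small presentation of a numerical
semigroup cannot always be completed to a small Gr\"obner basis, however the
monomial order is chosen.

\begin{cor}
Let $N\geq9$ and $\G=\G(3,N)$. The ideal $I_\G$ is generated by $24$ binomials,
but every Gr\"obner basis of $I_\G$, with respect to any monomial order, has
more than $\sqrt{2(N-8)}$ elements.
\end{cor}

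\begin{proof}
Suppose that an initial ideal of $I_\G$ is generated by $k$ monomials. Betti
numbers do not decrease when we pass to an initial ideal, and the Taylor
resolution bounds those of a monomial ideal (see \cite[\S\S 3.3 and 7.1]{HH}).
Therefore $N-8\leq b_2(\G)\leq\binom k2$.
\end{proof}

\section{Toric ideals of higher dimension}

By a {\it toric ideal} we mean the kernel of a homomorphism of polynomial rings
over $K$ that maps each variable to a non-constant monomial. If $Q$ is a
positively graded polynomial ring and $W$ is a finitely generated graded
$Q$-module, we write $b_i^Q(W)=\dim_K\Tor_i^Q(W,K)$.

In the previous examples the resolution becomes large at the second step. For
toric ideals this can be postponed as long as we wish. The proof passes from an
ideal to a ring by an affine version of the numerical duplication of D'Anna and
Strazzanti \cite{DS}.

\begin{thm}\label{toric}
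Let $p\geq2$ and let $Q$ be a polynomial ring over $K$ in $4^p-2^p+p+2$
variables. Then there is a sequence $\{I_N\}_{N\geq1}$ of toric ideals of $Q$
such that $b_i^Q(Q/I_N)$ is bounded for all $i<p$, and $b_p^Q(Q/I_N)$ tends to
infinity with $N$.
\end{thm}

\begin{proof}
Let $A$ be the polynomial ring with a variable $z_T$ for each non-empty subset
$T$ of $\Omega=\{0,\dots,p\}$. We give $z_T$ the weight $(-1)^{|T|}$, and we
denote by $A_j$ the component of weight $j$ of $A$. The ring $A_0$ is generated
by the $2^p(2^p-1)$ products of a variable of weight $1$ and a variable of
weight $-1$. Let $P\to A_0$ be the corresponding presentation, which does not
depend on $N$. The $A_0$-module $A_N$ is minimally generated by the monomials
of degree $N$ in the variables of weight $1$. Hence $b_0^P(A_N)\geq N+1$.

For $i\in\Omega$, let $u_i=\prod_{T\ni i}z_T^N$. If
$\emptyset\neq U\subseteq\Omega$, then the least common multiple of the
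monomials $u_i$, $i\in U$, has weight
$$
N\sum_{T\cap U\neq\emptyset}(-1)^{|T|}
=-N\sum_{T\subseteq\Omega\setminus U}(-1)^{|T|}
=\begin{cases}0&\text{if }U\neq\Omega,\\-N&\text{if }U=\Omega,\end{cases}
$$
where the second sum includes the empty set. In particular $u_i\in A_0$. Let
$\a$ be the ideal of $A_0$ generated by $u_0,\dots,u_p$. The component of
weight zero of the Taylor resolution of $\a A$ is an exact sequence
$$
0\to A_N\to F_{p-1}\to\dots\to F_0\to\a\to0,
$$
where $F_j$ is a free $A_0$-module of rank $\binom{p+1}{j+1}$. We split it into
short exact sequences $0\to Z_{j+1}\to F_j\to Z_j\to0$, with $Z_0=\a$ and
$Z_p=A_N$. The Betti numbers of $F_j$ over $P$ do not depend on $N$. Thus the
long exact sequences of $\Tor$ show that $|b_i^P(\a)-b_0^P(Z_i)|$ is bounded,
for all $i\leq p$. If $i<p$, then $Z_i$ is a quotient of $F_i$. Consequently
$b_i^P(\a)$ is bounded for $i<p$, and $b_p^P(\a)\to\infty$.

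Let $\zeta$ be a new variable, and let us consider the ring
$$
R=A_0[\zeta^2,u_0\zeta,\dots,u_p\zeta]=A_0[\zeta^2]\oplus\a[\zeta^2]\,\zeta.
$$
Let $P'=P[Y]$ and $Q=P'[Y_0,\dots,Y_p]$. We map $Q$ onto $R$ by
$Y\mapsto\zeta^2$ and $Y_i\mapsto u_i\zeta$, and we define $I_N$ as the kernel
of this map. Let $W_j=\Tor_j^{P'}(R,K)$. The decomposition of $R$ gives
$\dim_KW_j=b_j^P(A_0)+b_j^P(\a)$. The Koszul complex on the variables of $Q$
gives rise to a spectral sequence
$$
E^2_{l,j}=H_l(Y_0,\dots,Y_p;W_j)\ \Longrightarrow\ \Tor^Q_{l+j}(R,K).
$$
The terms with $j<p$ have bounded dimension. Hence $b_i^Q(R)$ is bounded for
$i<p$.

Each product $Y_iY_j$ acts on $R$ as an element of the maximal ideal of $P'$,
and so it annihilates $W_p$. Since $E^2_{0,p}=W_p/(Y_0,\dots,Y_p)W_p$, this
implies that
$$
\dim_KE^2_{0,p}\geq\frac{\dim_KW_p}{p+2}.
$$
All the differentials that leave the position $(0,p)$ are zero, and those that
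reach it come from terms with $j<p$. Therefore $b_p^Q(R)\to\infty$.
\end{proof}

\begin{rem}
The rings of Theorem \ref{toric} have dimension greater than one. We do not
know whether $b_1$ and $b_2$ together bound the remaining Betti numbers of a
numerical semigroup. Our examples also give no information about the uniform
boundedness problem in embedding dimension less than $8$.
\end{rem}

\end{document}
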